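\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumL}{Assumptions on $L$}
\newtheorem*{assumT}{Assumptions on $T$}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ch}{ch}

\title[Weighted estimates without maximal truncations]{Sharp weighted estimates for non-integral operators without maximal truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
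We give a short proof of the sharp weighted estimates of Bernicot, Frey and Petermichl for non-integral singular operators, under their original assumptions and for all $1\le p_0<2<q_0\le\infty$. The sparse domination is derived directly from $L^2$ boundedness, with no maximal truncation and no weak type estimate for the operator. The main step is to smooth the interaction of two Whitney cubes by the semigroup at both of their scales. The error then contains only scales controlled by the distance between the cubes, and one off-diagonal estimate sums it.
\end{abstract}

\maketitle

\section{Introduction}

Hyt\"onen's $A_2$ theorem \cite{Hy} gives the optimal dependence on the weight in the weighted bounds for Calder\'on-Zygmund operators. It is now usually proved by sparse domination, as in Lacey \cite{La} and Lerner \cite{L1}. Riesz transforms and multipliers of an elliptic operator need not have a regular kernel, and may be bounded on $L^p$ only for $p$ in an interval $(p_0,q_0)$. Their unweighted theory was developed in \cite{DM,BK,ACDH,Au}, and their qualitative weighted theory by Auscher-Martell \cite{AM}. The counterpart of the $A_2$ theorem for such operators is due to Bernicot-Frey-Petermichl \cite{BFP}.

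\medskip

The proof in \cite{BFP} rests on the weak type $(p_0,p_0)$ of a maximal truncation $T^{\#}$ of the operator $T$. This is obtained from the extrapolation theorem of \cite{BK,Au}, whose hypotheses are checked through off-diagonal estimates involving three independent scales. A stopping time on $T^{\#}f$, with a second round of off-diagonal estimates, then produces the sparse form. The general principles of Lerner \cite{L1,L2}, Lerner-Ombrosi \cite{LO}, Lorist \cite{Lo} and Lerner-Lorist-Ombrosi \cite{LLO} have since shortened the stopping time. To apply them, one must still supply weak type bounds, at least local ones, for $T$ and for a maximal truncation. The method of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} (see also \cite{CDPV,BC}) needs no such bounds. It relies instead on regularity tested against functions of mean zero, which the assumptions of \cite{BFP} do not provide.

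\medskip

In this note we remove the weak type theory from the proof. We stop only on the Hardy-Littlewood maximal functions of $f$ and of the dual function $g$, and take a Whitney decomposition of the exceptional set. Let $S_P$ be an approximation of the identity at the scale of the Whitney cube $P$, built from the semigroup. To estimate $T(f\one_P)$ on a Whitney cube $R$ which is not a neighbour of $P$, we write
\begin{equation}\label{eq:idea}
 f\one_P=S_RS_P(f\one_P)+(I-S_RS_P)(f\one_P).
\end{equation}
In the first term, $S_P$ takes us from $L^{p_0}$ to $L^2$, where $T$ is bounded, and $S_R$ lets us pass from $L^2$ to $L^{q_0}$. The second term contains only scales $t\lesssim d(P,R)$, for which off-diagonal decay suffices. The neighbours of $R$ are left to the next step of the recursion. The resulting Proposition \ref{prop:main} replaces the study of $T^{\#}$, the extrapolation theorem behind it, and the tail estimates in the stopping time.

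\medskip

Several ingredients are borrowed. Stopping on both functions with Whitney cubes is the scheme of \cite{CCDO}, and the form of the recursion is that of \cite{L1,L2}. Smoothing the pieces of a Calder\'on-Zygmund decomposition by a semigroup, and bounding their sum in $L^2$ by duality, is the method of Duong-McIntosh \cite{DM} and Blunck-Kunstmann \cite{BK}. The passage from sparse forms to weights is known, and is included for completeness. Our contribution is the two-sided splitting \eqref{eq:idea}, through which these ideas give the sparse bound directly.

\subsection{The setting}

The hypotheses are those of \cite{BFP}. The metric space $(M,d)$ is locally compact and separable, and $\mu$ is a Borel measure for which open balls have finite positive measure. We write $|E|=\mu(E)$ and assume that, for some $\nu>0$,
\begin{equation}\label{eq:VD}
 |B(x,r)|\lesssim (r/s)^\nu|B(x,s)|,\qquad x\in M,\ r\ge s>0.
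\end{equation}
Put $\av{f}{p,E}=|E|^{-1/p}\|f\|_{L^p(E)}$, and let $\calM_pf(x)$ be the supremum of $\av{f}{p,B}$ over the open balls $B\ni x$. Fix exponents $1\le p_0<2<q_0\le\infty$.

\begin{assumL}
The operator $L$ is injective, densely defined and $\theta$-accretive on $L^2$ with $\theta<\pi/2$, so that $-L$ generates a bounded analytic semigroup. For any two balls $B_1,B_2$ of radius $t$ and any $f\in L^2$ vanishing off $B_1$,
\[
 \av{e^{-t^2L}f}{q_0,B_2}\lesssim e^{-c\,d(B_1,B_2)^2/t^2}\av{f}{p_0,B_1}.
\]
\end{assumL}

\begin{assumT}
The operator $T$ is linear or sublinear, and the following hold.
\begin{itemize}
\item[(a)] $T$ is bounded on $L^2$.
\item[(b)] For every sufficiently large integer $N$, and $B_1,B_2,f$ as above,
\[
 \av{T(t^2L)^Ne^{-t^2L}f}{q_0,B_2}\lesssim\Big(1+\frac{d(B_1,B_2)}{t}\Big)^{-\nu-1}\av{f}{p_0,B_1}.
\]
\item[(c)] For some $p_1\in[p_0,2)$, every ball $B$ of radius $t$ and every $f\in L^2$,
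\[
 \av{Te^{-t^2L}f}{q_0,B}\lesssim\inf_B\calM_{p_1}(Tf)+\inf_B\calM_{p_1}f.
\]
\end{itemize}
\end{assumT}

\subsection{Results}

For a weight $\omega:M\to(0,\infty)$, let $L^p_\omega=L^p(\omega\,d\mu)$ and
\[
 [\omega]_{A_s}=\sup_B\av{\omega}{1,B}\av{\omega^{-1/(s-1)}}{1,B}^{\,s-1},\qquad
 [\omega]_{RH_s}=\sup_B\frac{\av{\omega}{s,B}}{\av{\omega}{1,B}},
\]
where $B$ runs over all balls. We prove the following statement, which is \cite[Theorem 1.1]{BFP}.

\begin{theorem}\label{thm}
In the above setting, let $p_0<p<q_0$. There is a constant $c_p$ such that every $\omega\in A_{p/p_0}\cap RH_{(q_0/p)'}$ satisfies
\[
 \|T\|_{L^p_\omega\to L^p_\omega}\le c_p\big([\omega]_{A_{p/p_0}}[\omega]_{RH_{(q_0/p)'}}\big)^\alpha,
 \qquad \alpha=\max\Big\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\Big\}.
\]
\end{theorem}

When $q_0=\infty$, the second entry of the maximum and the reverse H\"older constant both equal $1$. Clearing denominators shows that $\alpha$ is the first entry for $p\le1+p_0/q_0'$, and the second for $p\ge1+p_0/q_0'$.

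\begin{rem}
No result of \cite{BFP} is used. Apart from basic facts on analytic semigroups, we rely on the existence of one system of dyadic cubes, on Marcinkiewicz interpolation, and on the $5r$-covering lemma, the maximal theorem and Lebesgue differentiation in doubling spaces \cite[Chapters 1 and 2]{He}. For examples of operators $T$, and for the optimality of $\alpha$ for sparse forms, see \cite[Sections 3 and 7]{BFP}.
\end{rem}

\begin{rem}
The proof needs less than we have assumed. It uses (b) for a single $N\ge1$, and for the semigroup only the polynomial decay that appears in (b). The injectivity and the $H^\infty$ calculus of $L$ play no role. Finally, (c) enters only through \eqref{eq:cotlar}, which by Kolmogorov's inequality also holds if $p_1=2$.
\end{rem}

\section{Notations and preliminaries on smoothing operators}

\subsection{Notations}

We fix an integer $N\ge1$ for which (b) holds. Implicit constants depend only on $N$, on the setting and, in Section \ref{sec:weights}, on $p$. Integrals over subsets of $M$ are taken with respect to $\mu$.

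For $g\in L^2$, the map $f\mapsto\int|Tf||g|$ is a continuous seminorm on $L^2$. Its triangle inequality therefore applies to series and integrals which converge in $L^2$, also when $T$ is only sublinear.

We use Christ's dyadic cubes \cite{Ch}, in the form given in \cite{KRS}. There are constants $c,\delta\in(0,1)$, $C>0$ and countable Borel partitions $\calD_k$ of $M$, $k\in\mathbb Z$, such that $\calD_{k+1}$ refines $\calD_k$ and each $Q\in\calD_k$ has a centre $z_Q$ with
\[
 B(z_Q,c\ell_Q)\subset Q\subset B(z_Q,\ell_Q),\qquad \ell_Q:=C\delta^k.
\]
A cube is always considered together with its generation $k$. We set
\[
 A:=7N/\delta,\qquad Q^*:=B(z_Q,A\ell_Q),
\]
so that $|Q^*|\simeq|Q|$.

\subsection{Smoothing operators}

For $r\ge0$ and $t>0$ define
\[
 S_r:=I-(I-e^{-r^2L})^N,\qquad \Psi_t:=(t^2L)^Ne^{-t^2L}.
\]
Thus $S_0=I$, and $S_r$ is a linear combination, with fixed coefficients, of the operators $e^{-kr^2L}$, $1\le k\le N$.

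\begin{lemma}\label{lem:taylor}
For $r,s\ge0$ there is a piecewise continuous function $m_{r,s}$, with $|m_{r,s}|\lesssim1$ and $m_{r,s}(t)=0$ for $t>A\max(r,s)$, such that
\[
 (I-S_rS_s)f=\int_0^\infty m_{r,s}(t)\Psi_tf\,\frac{dt}t,\qquad f\in L^2.
\]
The integral converges in $L^2$ as an improper integral at $0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma:=2N\max(r,s)^2$ is positive. Expanding the product gives $I-S_rS_s=\sum_kc_ke^{-s_kL}$, with $0\le s_k\le\sigma$ and $\sum_k|c_k|\le4^N$. The corresponding scalar function $\sum_kc_ke^{-s_kz}$ is $O(z^N)$ as $z\to0$, so $\sum_kc_k\pi(s_k)=0$ for each polynomial $\pi$ of degree less than $N$. By Taylor's formula at $\sigma$,
\[
 e^{-s_kL}f=\sum_{j<N}\frac{(\sigma-s_k)^j}{j!}L^je^{-\sigma L}f+\int_{s_k}^\sigma\frac{(\tau-s_k)^{N-1}}{(N-1)!}L^Ne^{-\tau L}f\,d\tau.
\]
(If $s_k=0$, integrate by parts on $[\varepsilon,\sigma]$ and use that $(\varepsilon L)^je^{-\varepsilon L}f\to0$ for $j\ge1$.) Multiply by $c_k$ and sum. The polynomial terms cancel, and the substitution $\tau=t^2$ gives the claim with
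\[
 m_{r,s}(t)=\frac{2\cdot\one_{\{t^2\le\sigma\}}}{(N-1)!}\sum_{k:\,s_k<t^2}c_k\Big(1-\frac{s_k}{t^2}\Big)^{N-1}.\qedhere
\]
\end{proof}

\section{Unweighted estimates on a Whitney decomposition}

\subsection{An off-diagonal estimate}

The next lemma is the only place where off-diagonal bounds are summed.

\begin{lemma}\label{lem:OD}
Let $Q$ be a cube, $0<t\le A\ell_Q$, and let $U$ be $e^{-t^2L}$ or $T\Psi_t$. Suppose that $f,g\in L^2$ vanish off sets $E_1,E_2$ respectively, that one of these sets is $Q$, and that $t+d(E_1,E_2)\ge\ell_Q$. Then
\[
 \int|Uf||g|\lesssim\frac t{\ell_Q}\,|Q|\,\inf_{Q^*}\calM_{p_0}f\;\inf_{Q^*}\calM_{q_0'}g.
\]
\end{lemma}

\begin{proof}
First let $E_1,E_2$ be any sets at distance $D$, contained in balls $B_1,B_2$ of radii $r_1,r_2\ge t$. We claim that
\begin{equation}\label{eq:block}
 \int|Uf||g|\lesssim\Big(\frac t{t+D}\Big)^{\nu+1}\Big(\frac{r_1}t\Big)^\nu|B_2|\,\av{f}{p_0,B_1}\av{g}{q_0',B_2}.
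\end{equation}
Let $J_i$ run over the cubes with $\delta t<\ell_{J_i}\le t$ which meet $E_i$. They are disjoint and lie in $3B_i$. The balls $B(z_{J_1},t)$ and $B(z_{J_2},t)$ are at distance at least $D-4t$, so H\"older's inequality and the assumptions give
\[
 \int|Uf||g|\lesssim\Big(\frac t{t+D}\Big)^{\nu+1}\sum_{J_1}\av{f}{p_0,J_1}\sum_{J_2}|J_2|\av{g}{q_0',J_2}.
\]
By H\"older's inequality again, the last sum is $\lesssim|B_2|\av{g}{q_0',B_2}$, and likewise $\sum|J_1|\av{f}{p_0,J_1}\lesssim|B_1|\av{f}{p_0,B_1}$. Since $|B_1|\lesssim(r_1/t)^\nu|J_1|$ by \eqref{eq:VD}, this proves \eqref{eq:block}.

In the situation of the lemma, one of the sets is $Q$. Cut the other along $Q^*$ (for $k=0$) and $2^kQ^*\setminus2^{k-1}Q^*$ (for $k\ge1$). To the $k$-th piece apply \eqref{eq:block} with $\{B_1,B_2\}=\{Q^*,2^kQ^*\}$. We have $t+D\ge2^k\ell_Q$ and, for either order of the two balls, $(r_1/t)^\nu|B_2|\lesssim(2^k\ell_Q/t)^\nu|Q|$. So the $k$-th piece contributes at most $2^{-k}$ times the asserted bound.
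\end{proof}

\subsection{Whitney cubes}

Let $\Omega$ be an open set of finite measure whose complement $F$ is not empty. Call a cube $P$ admissible if $d(P,F)\ge4\ell_P$; this property passes to descendants. A cube containing $x$ is admissible if $6\ell_P\le d(x,F)$, and is not if $4\ell_P>d(x,F)$. Hence the admissible cubes whose parent is not admissible form a partition $\calW$ of $\Omega$, and
\begin{equation}\label{eq:whitney}
 4\ell_P\le d(x,F)<6\ell_P/\delta,\qquad x\in P\in\calW.
\end{equation}
We regard $F$ as one more piece, of size $\ell_F:=0$, so that $\calW_0:=\calW\cup\{F\}$ is a partition of $M$. Two pieces $P,R\in\calW_0$ are \emph{neighbours}, written $P\sim R$, if
\[
 d(P,R)<\max(\ell_P,\ell_R).
\]
In particular $F$ is a neighbour of no piece, not even of itself. For $R\in\calW$,
\begin{equation}\label{eq:star}
 R^*\text{ meets }F\text{ and contains every neighbour of }R.
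\end{equation}
The first assertion follows from \eqref{eq:whitney}. For the second, let $P\sim R$ and $\ell=\max(\ell_P,\ell_R)$. If $\ell=\ell_P$, then \eqref{eq:whitney} gives $4\ell\le\ell+6\ell_R/\delta$. So $\ell\le2\ell_R/\delta$ in either case, and $P\subset B(z_R,\ell_R+3\ell)\subset R^*$.

For a function $f$ and $P,R\in\calW_0$ we write
\[
 f_P:=f\one_P,\qquad f^R:=\sum_{P\sim R}f_P,\qquad S_P:=S_{\ell_P}.
\]
Note that $f^F=0$ and $S_F=I$.

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Let $f,g\in L^2$ satisfy $\calM_{p_0}f\le1$ and $\calM_{q_0'}g\le1$ on $F$. Then
\[
 \sum_{R\in\calW_0}\int_R|T(f-f^R)||g|\lesssim|\Omega|+\int_F\big(|f|^2+|g|^2\big).
\]
\end{proposition}

\begin{proof}
Each term on the left is continuous in $f\in L^2$, so by Fatou's lemma we may assume that only finitely many $f_P$ are non-zero. By \eqref{eq:star},
\begin{equation}\label{eq:one}
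 \inf_{P^*}\calM_{p_0}f\le1\quad\text{and}\quad\inf_{P^*}\calM_{q_0'}g\le1,\qquad P\in\calW.
\end{equation}
Summing \eqref{eq:idea} over the pieces $P\not\sim R$ gives $f-f^R=S_R(h-h_R)+b_R$, where
\[
 h:=\sum_{P\in\calW_0}S_Pf_P,\qquad h_R:=\sum_{P\sim R}S_Pf_P,\qquad b_R:=\sum_{P\not\sim R}(I-S_RS_P)f_P.
\]

\medskip\noindent
{\bf Step 1:} $L^2$ bounds for $h$ and $h_R$.

Let $P\in\calW$ and $\psi\in L^2$. Apply Lemma \ref{lem:OD} to the semigroup, with $E_1=P$, $E_2=M$ and $t=\sqrt k\,\ell_P$ for $1\le k\le N$. With \eqref{eq:one}, this gives
\[
 \int|S_Pf_P||\psi|\lesssim\int_P\calM_{q_0'}\psi.
\]
The cubes are disjoint, and $\calM_{q_0'}$ is bounded on $L^2$ because $q_0'<2$. Summing over $P$ and using Cauchy-Schwarz, duality and \eqref{eq:star}, we obtain
\begin{equation}\label{eq:h}
 \|h\|_2\lesssim|\Omega|^{1/2}+\|f\one_F\|_2,\qquad\|h_R\|_2\lesssim|R^*|^{1/2}\lesssim|R|^{1/2}\quad(R\in\calW).
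\end{equation}

\medskip\noindent
{\bf Step 2:} The smooth part.

Let $\phi\in L^2$ and $R\in\calW$. By \eqref{eq:one}, $\av{g}{q_0',R}\lesssim1$. Assumption (c), on the balls $B(z_R,\sqrt k\,\ell_R)\supset R$ with $1\le k\le N$, therefore yields
\[
 \int_R|TS_R\phi||g|\lesssim|R|\av{TS_R\phi}{q_0,R}\lesssim\int_R\big(\calM_{p_1}(T\phi)+\calM_{p_1}\phi\big).
\]
Since $T$ and $\calM_{p_1}$ are bounded on $L^2$, every subfamily $\calV\subset\calW$ satisfies
\begin{equation}\label{eq:cotlar}
 \sum_{R\in\calV}\int_R|TS_R\phi||g|\lesssim\Big(\sum_{R\in\calV}|R|\Big)^{1/2}\|\phi\|_2.
\end{equation}
We use this for $h$ with $\calV=\calW$, and for each $h_R$ with $\calV=\{R\}$. On $F$, where $S_F(h-h_F)=h$, we use (a). The result is
\[
 \sum_{R\in\calW_0}\int_R|TS_R(h-h_R)||g|\lesssim\big(|\Omega|^{1/2}+\|g\one_F\|_2\big)\|h\|_2+\sum_{R\in\calW}|R|^{1/2}\|h_R\|_2,
\]
which has the required size by \eqref{eq:h}.

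\medskip\noindent
{\bf Step 3:} The error.

By Lemma \ref{lem:taylor},
\[
 b_R=\int_0^\infty\Psi_t\phi_{R,t}\,\frac{dt}t,\qquad\phi_{R,t}:=\sum_{P\not\sim R}m_{\ell_R,\ell_P}(t)f_P.
\]
Fix $t>0$ and call a piece $P$ \emph{large} if $A\ell_P\ge t$. The piece $F$ is never large.

The function $\phi_{R,t}$ vanishes off $\{d(\cdot,R)\ge\ell_R\}$, and $|\phi_{R,t}|\lesssim|f|$. So if $R$ is large, Lemma \ref{lem:OD} with $E_2=R$ and \eqref{eq:one} give
\[
 \int_R|T\Psi_t\phi_{R,t}||g|\lesssim\frac t{\ell_R}|R|.
\]
If $R$ is not large, then $m_{\ell_R,\ell_P}(t)=0$ unless $P$ is large. Moreover $P\not\sim R$ implies $R\subset\{d(\cdot,P)\ge\ell_P\}$. We exchange the sums over $R$ and $P$, and apply Lemma \ref{lem:OD} with $E_1=P$:
\[
 \sum_{R\text{ not large}}\int_R|T\Psi_t\phi_{R,t}||g|
 \lesssim\sum_{P\text{ large}}\int_{\{d(\cdot,P)\ge\ell_P\}}|T\Psi_tf_P||g|
 \lesssim\sum_{P\text{ large}}\frac t{\ell_P}|P|.
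\]
Adding the two cases and integrating in $t$, we conclude that
\[
 \sum_{R\in\calW_0}\int_R|Tb_R||g|\lesssim\sum_{P\in\calW}|P|\int_0^{A\ell_P}\frac t{\ell_P}\,\frac{dt}t=A|\Omega|.\qedhere
\]
\end{proof}

\section{Domination by a sparse form}

A collection $\calS$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\calS$, with $|E_Q|\ge|Q|/2$.

\begin{theorem}\label{thm:sparse}
Let $f,g$ be bounded functions with bounded support. There is a sparse collection $\calS$, with $\sup_{Q\in\calS}\ell_Q<\infty$, such that
\[
 \int|Tf||g|\lesssim\sum_{Q\in\calS}|Q|\av{f}{p_0,Q^*}\av{g}{q_0',Q^*}.
\]
\end{theorem}

\begin{proof}
For a cube $Q$, put
\[
 \Lambda(Q):=\sup\Big\{\int_Q|T\phi||g|:\ |\phi|\le|f|\one_{Q^*}\Big\}.
\]

\medskip\noindent
{\bf Step 1:} We find a family $\ch(Q)$ of disjoint subcubes of $Q$, of total measure at most $|Q|/2$, such that
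\begin{equation}\label{eq:rec}
 \Lambda(Q)\le C_0|Q|\av{f}{p_0,Q^*}\av{g}{q_0',Q^*}+\sum_{R\in\ch(Q)}\Lambda(R).
\end{equation}

If one of the two averages vanishes, then $\Lambda(Q)=0$ and we take $\ch(Q)=\emptyset$. Otherwise, by homogeneity, we may assume that both equal a constant $\eta\in(0,1)$. By the maximal theorem, the open set
\[
 \Omega:=\{\calM_{p_0}(f\one_{Q^*})>1\}\cup\{\calM_{q_0'}(g\one_{Q^*})>1\}
\]
has measure $\lesssim\eta|Q|$. We fix $\eta$, independently of $Q$, so that $|\Omega|\le|Q|/2$. Let $\ch(Q)$ consist of the Whitney cubes of $\Omega$ which meet $Q$. None of them can contain $Q$, so they are subcubes of $Q$.

Let $|\phi|\le|f|\one_{Q^*}$. Proposition \ref{prop:main} applies to $\phi$ and $g\one_Q$. These functions vanish off $Q^*$ and, by Lebesgue differentiation, are bounded by $1$ almost everywhere off $\Omega$. Hence
\[
 \int_Q|T\phi||g|\le C_1|Q|+\sum_{R\in\ch(Q)}\int_R|T\phi^R||g|.
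\]
As $|\phi^R|\le|f|\one_{R^*}$ by \eqref{eq:star}, we get \eqref{eq:rec} with $C_0=C_1\eta^{-2}$.

\medskip\noindent
{\bf Step 2:} Iteration.

Choose a generation for which $\ell_Q$ exceeds the diameter of the union of the supports of $f$ and $g$. Let $\calS_0$ be the cubes of that generation which meet the support of $g$. Their union is bounded, and $f$ vanishes off $Q^*$ for each of them, so $\int|Tf||g|\le\sum_{Q\in\calS_0}\Lambda(Q)$.

Set $\calS_{n+1}:=\bigcup_{Q\in\calS_n}\ch(Q)$ and $\calS:=\bigcup_n\calS_n$. This collection is sparse, with $E_Q=Q\setminus\bigcup_{R\in\ch(Q)}R$. By (a), the remainder after $n$ applications of \eqref{eq:rec} satisfies
\[
 \sum_{R\in\calS_n}\Lambda(R)\lesssim\|f\|_\infty\|g\|_\infty\sum_{R\in\calS_n}|R|\le2^{-n}\|f\|_\infty\|g\|_\infty\sum_{Q\in\calS_0}|Q|,
\]
and so tends to $0$.
\end{proof}

\section{Weighted boundedness of the sparse form}\label{sec:weights}

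What remains is the estimate of \cite[Section 6]{BFP}, whose method goes back to \cite{CMP,Mo}. We arrange the computation as in the appendix of \cite{L1}. A maximal function with enlarged denominators, in the spirit of \cite{NTV}, makes adjacent dyadic systems unnecessary. For a weight $u$ we write $u(E)=\int_Eu$.

\begin{lemma}\label{lem:embed}
Let $\calS$ be sparse with $\sup_{Q\in\calS}\ell_Q<\infty$, let $u$ be a weight which is integrable on balls, and let $1<s<\infty$. Then, with a constant depending only on $s$,
\[
 \sum_{Q\in\calS}\Big(\frac1{u(5Q^*)}\int_{Q^*}|\phi|\Big)^su(E_Q)\le C_s\int|\phi|^su^{1-s}.
\]
\end{lemma}

\begin{proof}
Consider $\calM^u\psi:=\sup_{Q\in\calS}\one_{Q^*}\,u(5Q^*)^{-1}\int_{Q^*}|\psi|u$. The set $\{\calM^u\psi>\lambda\}$ is a union of balls $B$ of bounded radii with $u(5B)<\lambda^{-1}\int_B|\psi|u$. By the $5r$-covering lemma, it is covered by the five-fold dilates of a disjoint subfamily. Thus $\calM^u$ is of weak type $(1,1)$ for $u\,d\mu$ with constant $1$. It is also a contraction on $L^\infty$, hence bounded on $L^s_u$ uniformly in $u$. Since the sets $E_Q\subset Q^*$ are disjoint, the sum in the statement is at most $\int(\calM^u(\phi/u))^su$.
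\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $K:=([\omega]_{A_{p/p_0}}[\omega]_{RH_{(q_0/p)'}})^{1/p}$ and
\[
 \beta:=\frac1{p_0}-\frac1p,\qquad\gamma:=\frac1{q_0'}-\frac1{p'},\qquad u:=\omega^{-1/(p\beta)},\qquad v:=\omega^{1/(p\gamma)}.
\]
Then $\beta,\gamma>0$ and
\begin{equation}\label{eq:alpha}
 p\beta=\frac p{p_0}-1,\qquad\frac1{p\gamma}=\Big(\frac{q_0}p\Big)',\qquad p\alpha-1=\max\Big\{\frac1{p\beta},\frac1{p'\gamma}\Big\}.
\end{equation}
For every ball $B$ and every measurable set $E$,
\begin{equation}\label{eq:uv}
 u(B)^\beta v(B)^\gamma\le K|B|^{\beta+\gamma},\qquad|E|^{\beta+\gamma}\le u(E)^\beta v(E)^\gamma.
\end{equation}
The first inequality follows by multiplying the $A_{p/p_0}$ and $RH_{(q_0/p)'}$ conditions. The second is H\"older's inequality, since $u^\beta v^\gamma=1$.

Let $f,g,\calS$ be as in Theorem \ref{thm:sparse}, and let $Q\in\calS$. The ratios $X:=u(5Q^*)/u(E_Q)$ and $Y:=v(5Q^*)/v(E_Q)$ are at least $1$. As $|5Q^*|\lesssim|E_Q|$, \eqref{eq:uv} gives $X^\beta Y^\gamma\lesssim K$. So by \eqref{eq:alpha},
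\[
 X^{1/p}Y^{1/p'}\le(X^\beta Y^\gamma)^{p\alpha-1}\lesssim K^{p\alpha-1}.
\]
Define
\[
 F_Q:=\Big(\frac1{u(5Q^*)}\int_{Q^*}|f|^{p_0}\Big)^{1/p_0},\qquad
 G_Q:=\Big(\frac1{v(5Q^*)}\int_{Q^*}|g|^{q_0'}\Big)^{1/q_0'}.
\]
Using \eqref{eq:uv} once more, we find
\begin{align*}
 |Q|\av{f}{p_0,Q^*}\av{g}{q_0',Q^*}
 &\le\frac{u(5Q^*)^\beta v(5Q^*)^\gamma}{|Q|^{\beta+\gamma}}\,F_Q\,u(5Q^*)^{1/p}\,G_Q\,v(5Q^*)^{1/p'}\\
 &\lesssim K^{p\alpha}\,F_Q\,u(E_Q)^{1/p}\,G_Q\,v(E_Q)^{1/p'}.
\end{align*}
Sum over $Q$, and apply H\"older's inequality and then Lemma \ref{lem:embed} with $s=p/p_0$ and $s=p'/q_0'$. Since $u^{1-p/p_0}=\omega$ and $v^{1-p'/q_0'}=\omega^{1-p'}$, Theorem \ref{thm:sparse} gives
\[
 \int|Tf||g|\lesssim K^{p\alpha}\Big(\int|f|^p\omega\Big)^{1/p}\Big(\int|g|^{p'}\omega^{1-p'}\Big)^{1/p'}.
\]
By duality and monotone convergence, $\|Tf\|_{L^p_\omega}\lesssim K^{p\alpha}\|f\|_{L^p_\omega}$ for bounded $f$ with bounded support. Truncation, (a) and Fatou's lemma extend this inequality to all $f\in L^2\cap L^p_\omega$. This space is dense in $L^p_\omega$, and the theorem follows.
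\end{proof}

\end{document}
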